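\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title[Broken circuits and motivic cohomology]{Broken circuits and the motivic cohomology of hyperplane complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chatzistamatiou's presentation of the motivic cohomology ring of a hyperplane complement, by means of an explicit basis of monomials.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a perfect field $K$, and let $U$ be obtained from $\A^N_K$ by removing finitely many hyperplanes. Over the complex numbers, the singular cohomology ring of such a variety is known by work of Arnold, Brieskorn, and Orlik and Solomon (see \cite{OrlikTerao}, Chapter 5). Its motivic counterpart $H(U):=\bigoplus_{p,q}H^p(U,\Z(q))$ was determined by Chatzistamatiou (\cite{Cha}, Theorem 3.5). This note gives a simpler proof of his theorem.

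A unit $f\in\G_m(U)$ has a class $[f]\in H^1(U,\Z(1))$. Write $H(K)\{\G_m(U)\}$ for the $H(K)$ algebra generated by symbols $(f)$ of bidegree $(1,1)$, one for each unit, subject to $(fg)=(f)+(g)$ and to graded commutativity with respect to the first degree.

\begin{thm*}[Theorem \ref{thm}]
Let $I\subset H(K)\{\G_m(U)\}$ be the ideal generated by
\begin{align*}
&(1)\quad (\lambda)-[\lambda], &&\text{for $\lambda\in K^\times$,}\\
&(2)\quad (f_1)\cdots(f_t), &&\text{for $f_1,\dots,f_t\in\G_m(U)$ with $f_1+\dots+f_t=1$,}\\
&(3)\quad (f)^2+[-1]\cdot(f), &&\text{for $f\in\G_m(U)$.}
\end{align*}
Then $(f)\mapsto[f]$ induces an isomorphism of $H(K)$ algebras
\[
H(K)\{\G_m(U)\}/I\longrightarrow H(U).
\]
\end{thm*}

In Section 1 we show that the monomials without broken circuits are a basis of $H(U)$ over $H(K)$. In Section 2 we obtain the relations by comparing coefficients in this basis. In Section 3 we show that the same monomials span the algebra on the left, and the theorem follows.

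The proof in \cite{Cha} first splits the motive of $U$ into Tate motives. It then replaces (2) by longer expressions of Orlik--Solomon type, and reduces their vanishing to the isomorphism of $H^n(K,\Z(n))$ with Milnor $K$-theory. Injectivity is proved by computing the kernel of a restriction map between two presented algebras. The only other proof we know is Peng's extension to Milnor--Witt motivic cohomology \cite{Peng}, which follows the same plan. None of these steps is needed here. In particular, we assume nothing about Milnor $K$-theory, not even the Steinberg relation over $K$, and we use no rational points, so that $\mathbb{F}_2$ is not a special case.

From \cite{Cha} we keep the use of the Gysin sequence with its residue formula, and the idea of proving a relation in the universal case by taking residues inductively. Broken circuit bases, their behaviour under deletion and restriction, and the rewriting of monomials are classical for the Orlik--Solomon algebra (\cite{Bjorner}, \cite{JambuTerao}, \cite{OrlikTerao}, Chapter 3); see also \cite{VG} for the ring of Heaviside functions. We adapt them to coefficients in $H(K)$. Two devices are borrowed from Milnor $K$-theory (cf.\ \cite{Milnor}, \S\S1--2): specializing a class by multiplying with a parameter and taking the residue, and the identity which derives (3) from (2).

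\section{Basis classes}

\subsection{}
Schemes are smooth, separated and of finite type over $K$. We use only the following general properties of motivic cohomology.

\begin{itemize}
\item[(a)] $H$ is a contravariant functor to bigraded rings, graded commutative with respect to the first degree. We have $H(\emptyset)=0$ and $H(\A^N_K)=H(K)$ (\cite{MVW}, Lectures 3 and 14, Theorem 15.9).

\item[(b)] The map $f\mapsto[f]$ is a natural isomorphism of groups from $\G_m(X)$ to $H^1(X,\Z(1))$. Moreover $H^2(X,\Z(1))=\Pic(X)$, and $H^0(X,\Z(0))=\Z$ for irreducible $X$ (\cite{MVW}, Corollary 4.2).

\item[(c)] A smooth divisor $Z\subset X$ gives a long exact Gysin sequence
\begin{multline*}
\qquad\cdots\to H^p(X,\Z(q))\to H^p(X-Z,\Z(q))\\
\xrightarrow{\ \partial\ }H^{p-1}(Z,\Z(q-1))\to H^{p+1}(X,\Z(q))\to\cdots
\end{multline*}
(\cite{MVW}, Theorem 15.15, with \cite{Cancellation}). The residue $\partial$ commutes with pullback along morphisms transversal to $Z$, and with external products: $\partial(a\times b)=\partial(a)\times b$ (\cite{DegliseI}, Proposition 1.19; \cite{DegliseII}, \S4.2).
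\end{itemize}

We use right modules, and the sign convention for $\partial$ under which the last formula has no sign. Restriction to an open subset is omitted from the notation.

\begin{lemma}\label{lem:residue}
Let $X$ be open in an affine space, $\phi$ a polynomial of degree $1$, and $Z=X\cap\{\phi=0\}$. After replacing $\partial$ by $-\partial$ if necessary, we have
\[
\partial[\phi]=1\qquad\text{and}\qquad\partial(a\cdot b)=\partial(a)\cdot b|_Z
\]
for all $a\in H(X-Z)$ and $b\in H(X)$.
\end{lemma}

\begin{proof}
The second formula is the pullback of $\partial(a\times b)=\partial(a)\times b$ along the diagonal $X\to X\times X$, which is transversal to $Z\times X$. For the first we may assume $Z\neq\emptyset$. Since $\Pic(X)=0$, the sequence $\G_m(X)\to\G_m(X-Z)\xrightarrow{\partial}\Z\to0$ is exact. The middle group is generated by $\G_m(X)$ and $\phi$, so $\partial[\phi]=\pm1$.
\end{proof}

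\subsection{}
Let $\Phi=(\phi_1,\dots,\phi_r)$ be a list of polynomials of degree $\le1$ on an affine space, and let $U=\{\phi_1\cdots\phi_r\neq0\}$. We allow repetitions, constants and zero, so that a list can be restricted to any hyperplane. Put $\phi_0:=1$.

Call $S\subset\{1,\dots,r\}$ \emph{broken} if
\begin{equation}\label{broken}
\phi_i\in\Span_K\{\phi_s\mid s\in S,\ s>i\}\quad\text{for some $i\in\{0,\dots,r\}$,}
\end{equation}
and \emph{unbroken} otherwise. (For distinct hyperplanes, ``broken'' means that $S$ has empty intersection or contains a broken circuit.) If $S=\{s_1>\dots>s_k\}$, we write $[\phi_S]:=[\phi_{s_1}]\cdots[\phi_{s_k}]$; thus $[\phi_\emptyset]=1$.

\begin{proposition}\label{prop:basis}
The classes $[\phi_S]$ with $S$ unbroken are a basis of the $H(K)$ module $H(U)$.
\end{proposition}

\begin{proof}
We use induction on $r$, for all affine spaces at once. The case $r=0$ is (a). Let $r\geq1$, and let $U'$ be the open set defined by $\Phi'=(\phi_1,\dots,\phi_{r-1})$.

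If $\phi_r=0$, then $U$ is empty and every set is broken. So assume $\phi_r\ne0$. Then (\ref{broken}) never holds with $i=r$, and a set not containing $r$ is unbroken for $\Phi$ if and only if it is unbroken for $\Phi'$. If $\phi_r$ is constant, then $U=U'$ and every set containing $r$ is broken (take $i=0$), so we are done.

Otherwise $Y=\{\phi_r=0\}$ is a hyperplane, and the list $\Phi'|_Y$ defines $U''=U'\cap Y$. On polynomials of degree $\le1$, restriction to $Y$ has kernel $K\phi_r$. Hence, for $S\subset\{1,\dots,r-1\}$, the set $S\cup\{r\}$ is unbroken for $\Phi$ if and only if $S$ is unbroken for $\Phi'|_Y$. By Lemma \ref{lem:residue},
\[
\partial[\phi_{S\cup\{r\}}]=[\phi_S]|_{U''}.
\]
By induction, then, $\partial$ carries the unbroken monomials containing $r$ to a basis of $H(U'')$. In particular $\partial$ is onto, and the Gysin sequence becomes a short exact sequence of $H(K)$ modules
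\[
0\to H(U')\to H(U)\xrightarrow{\ \partial\ }H(U'')\to0.
\]
The unbroken monomials not containing $r$ are a basis of $H(U')$, again by induction. The two families together are therefore a basis of $H(U)$.
\end{proof}

\section{Relations among units}

\subsection{}
In this section $X$ is any smooth $K$-scheme.

\begin{proposition}\label{prop:sum}
If $f_1,\dots,f_t\in\G_m(X)$ have sum $1$, then $[f_1]\cdots[f_t]=0$.
\end{proposition}

\begin{proof}
Let $X_t$ be the open subset of the affine space $\{x_1+\dots+x_t=1\}\subset\A^t_K$ defined by the list $(x_1,\dots,x_t)$. By pullback along $(f_1,\dots,f_t)\colon X\to X_t$, it suffices to show that $w_t:=[x_t]\cdots[x_1]$ vanishes in $H(X_t)$. We have $w_1=[1]=0$. Let $t\ge2$ and assume $w_{t-1}=0$.

Let $\partial\colon H(X_t)\to H(X_{t-1})$ be the residue along $x_t=0$. The class $[x_{t-1}]\cdots[x_1]$ extends across the divisor $X_{t-1}$ and restricts there to $w_{t-1}=0$. So Lemma \ref{lem:residue}, with $a=[x_t]$ and with $a=[x_t]^2$, gives
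\begin{equation}\label{two}
\partial(w_t)=0\qquad\text{and}\qquad\partial([x_t]\cdot w_t)=0.
\end{equation}

Up to a scalar, the only linear relation among $1,x_1,\dots,x_t$ is $1=\sum x_i$. Thus the unbroken sets are exactly the proper subsets of $\{1,\dots,t\}$, and likewise for $t-1$. By Proposition \ref{prop:basis} we can write
\[
w_t=\sum_{S\subsetneq\{1,\dots,t\}}[x_S]\cdot c_S,\qquad c_S\in H(K).
\]
The first equation in (\ref{two}) reads $\sum_{S\ni t}[x_{S-\{t\}}]\cdot c_S=0$. The monomials in this sum are the basis of $H(X_{t-1})$, so $c_S=0$ whenever $t\in S$. Reordering the coordinates changes $w_t$ and the monomials only by signs, so the same holds with any index in place of $t$. Hence $w_t=c_\emptyset$.

The second equation in (\ref{two}) now reads $1\cdot c_\emptyset=0$ in $H(X_{t-1})$. Since $1$ belongs to the basis, $c_\emptyset=0$.
\end{proof}

\begin{corollary}\label{cor:square}
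Every $f\in\G_m(X)$ satisfies $[f]^2+[-1]\cdot[f]=0$.
\end{corollary}

\begin{proof}
By pullback it suffices to show $[-x][x]=0$ in $H(\A^1-\{0\})$. Restriction to $\A^1-\{0,1\}$ is injective, since it sends the basis $1,[x]$ to part of the basis $1,[x],[1-x]$. On this open set $-x=(1-x)/(1-x^{-1})$, so by Proposition \ref{prop:sum}
\[
[-x][x]=[1-x][x]+[1-x^{-1}][x^{-1}]=0.\qedhere
\]
\end{proof}

\section{The presentation}

\subsection{}
We return to the scheme $U$ and the ideal $I$ of the introduction. Choose equations $\phi_1,\dots,\phi_r$ of degree $1$ for the removed hyperplanes, and put $\phi_0=1$ as before. Let $A:=H(K)\{\G_m(U)\}/I$, and define $(\phi_S)\in A$ in the same way as $[\phi_S]$. By (a), (b), Proposition \ref{prop:sum} and Corollary \ref{cor:square}, the rule $(f)\mapsto[f]$ defines a morphism of $H(K)$ algebras $A\to H(U)$.

\begin{thm}\label{thm}
For every perfect field $K$, the morphism $A\to H(U)$ is an isomorphism.
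\end{thm}

\begin{proof}
A linear map which sends a spanning family to a basis is bijective. By Proposition \ref{prop:basis}, it is thus enough to show that the $(\phi_S)$ with $S$ unbroken span $A$ over $H(K)$.

By unique factorization, every unit on $U$ has the form $\lambda\prod\phi_i^{n_i}$ with $\lambda\in K^\times$ and $n_i\in\Z$. By relation (1), $A$ is therefore spanned by the monomials $m=(\phi_{s_1})\cdots(\phi_{s_k})$ with $k\ge0$ and $1\le s_j\le r$. Call $s_1+\dots+s_k$ the \emph{height} of $m$. We claim that, unless $m=\pm(\phi_S)$ with $S$ unbroken, $m$ is an $H(K)$-linear combination of monomials of smaller height. Induction on the height then finishes the proof.

If an index $s$ occurs twice in $m$, relation (3) replaces $(\phi_s)^2$ by $-[-1]\cdot(\phi_s)$, which lowers the height.

It remains to treat $m=\pm(\phi_S)$ with $S$ broken. By (\ref{broken}), there are $i\geq0$ and $T\subset S$ such that $\phi_i=\sum_{s\in T}\lambda_s\phi_s$, where $\lambda_s\in K^\times$ and $s>i$ for all $s\in T$. The set $T$ is not empty, as $\phi_i\ne0$. The units $\lambda_s\phi_s/\phi_i$ have sum $1$, so relations (2) and (1) give
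\[
(\phi_{S-T})\cdot\prod_{s\in T}\bigl((\phi_s)-(\phi_i)+[\lambda_s]\bigr)=0.
\]
Expand the product. One term is $\pm m$. Every other term arises from it by replacing one or more factors $(\phi_s)$ by a scalar or by $-(\phi_i)$. Since $i<s$ and $(\phi_0)=0$, each such term is zero or a multiple of a monomial of smaller height. This proves the claim.
\end{proof}

\end{document}
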